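\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\x{{\bf x}}

\title{\bf On the period of the continued fraction of the square root of a
power sum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bugeaud and Luca that the period of
$\sqrt{f(n)}$ tends to infinity when the power sum $f(n)$ is not too close to
a square. It uses one application of the Subspace Theorem, over $\Q$, and is
otherwise elementary.
\end{abstract}

\section{Introduction}

Let $D>1$ be a rational number which is not a square. The continued fraction
of $\sqrt D$ is periodic, but the length of its period varies irregularly with
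$D$, and lower bounds for it are scarce. Schinzel (see \cite{Sch1},
\cite{Sch2}) investigated when this length is unbounded as $D$ runs through
the values of a polynomial. Corvaja and Zannier \cite{CZ2} raised the
corresponding question for power sums. Bugeaud and Luca \cite{BL} answered it
for a large class of power sums, which includes $2^{2n+1}+1$, and Scremin
\cite{Scr} gave a second proof of their result. Our purpose is to give a
simpler one.

We keep the notation of \cite{BL}. A {\it form} is a function
\begin{equation}
\label{eq:f}
f(n)=\sum_{i=1}^\ell a_ib_i^n,
\end{equation}
whose {\it roots} $b_1>\dots>b_\ell\ge 1$ are integers and whose
{\it coefficients} $a_i$ are nonzero. Together with $0$, the forms with
integer coefficients make up a ring $\cE_\Z$, and those with rational
coefficients a ring $\Q\cE_\Z$. When the square root of $f(n)$ is taken, it is
understood that $a_1>0$ and that $n$ is large. The symbols $\ll$, $\gg$,
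$\asymp$, $O$ and $o$ always refer to $n\to\infty$, and $\|\xi\|$ is the
distance from the real number $\xi$ to the nearest integer.

\section{Results}

The condition imposed on $f(n)$ is the following.

\medskip

{\bf Hypothesis (H).}
{\it For neither $j=0$ nor $j=1$ can one write
$$
f(2n+j)=h(n)^2+g(n),\qquad |g(n)|\ll |f(2n+j)|^{\delta},
$$
with $g(n),h(n)\in\Q\cE_\Z$ and $\delta<1/2$.}

\begin{thm}
\label{thm:Main}
Let $f(n)\in\Q\cE_\Z$ satisfy Hypothesis (H). Then $\sqrt{f(n)}$ is irrational
for all large $n$, and the period length $r(n)$ of its continued fraction
satisfies $r(n)\to\infty$ as $n\to\infty$.
\end{thm}

For $f(n)\in\cE_\Z$ this is Theorem 2.1 of \cite{BL}, with one misprint
corrected. The arXiv version of \cite{BL} has $|f(n)|^\delta$ in place of
$|f(2n+j)|^\delta$ in Hypothesis (H). With that literal wording the assertion
on $r(n)$ is false, as we show in Section 5. The form given above is also the
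one in which the result is quoted and reproved in \cite[Corollary 3.3]{Scr}.

The proof in \cite{BL} applies the Subspace Theorem in three lemmas, which
deal with denominators of power sums, with Pell equations and with
convergents. It also relies on Theorem 3 of \cite{CZ1}. Scremin's proof, which
is modelled on \cite{CZ2}, avoids Pell equations but still has two Diophantine
stages. First, the Subspace Theorem shows that very good approximations $p/q$
to $\sqrt{f(n)}$ are values of a power sum with rational roots. Then a lower
bound for the denominators of such values shows that these roots are integers.
That bound is a second consequence of the Subspace Theorem (see \cite{Ev} and
\cite[Lemma 2]{CZ2}). One could also start from the general theorem of
Kulkarni, Mavraki and Nguyen \cite[Theorem 1.4]{KMN}. It contains
Lemma~\ref{lem:key} below, but its proof takes several applications of the
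Subspace Theorem over number fields.

Our proof has only one such stage and uses none of these results. When $p/q$
coincides with the power sum that it should merely approximate, we replace it
by $p/q+n$. One system of linear forms then covers all cases, and the first
linear relation which it produces is already absurd. We have not found this
device in the literature.

The other ideas are due to Corvaja and Zannier. The use of the binomial
expansion, and each of our two nontrivial linear forms taken separately, come
from \cite{CZ1} and \cite{CZ2}. The induction on convergents with
subexponential denominators, which spares us all explicit constants, is that
of \cite[Lemma 5]{CZ3}. It was introduced there for the powers of a quadratic
irrational, and extended in \cite{KSS} to recurrences in a fixed quadratic
field.

\section{Preparations}

We first recall two textbook facts on continued fractions (see \cite{Per}).
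The denominators $1=q_0\le q_1<q_2<\cdots$ of the convergents of an irrational
number $\xi$ satisfy
\begin{equation}
\label{eq:conv}
q_{i+1}<\|q_i\xi\|^{-1}\qquad (i\ge 0).
\end{equation}
If $\xi=\sqrt D$, with $D>1$ rational, has period length $r$, then its $r$th
partial quotient is $2\lfloor\xi\rfloor$, because $\xi+\lfloor\xi\rfloor$ is
reduced and so has a purely periodic expansion. Hence
\begin{equation}
\label{eq:period}
q_r\ge 2\lfloor\sqrt D\rfloor>\sqrt D.
\end{equation}

Next, let $\beta_1>\dots>\beta_m\ge1$. A nontrivial real linear combination of
$\beta_1^n,\dots,\beta_m^n$ is asymptotic to its first nonzero term. It
therefore vanishes for only finitely many $n$, and it is either constant or
exponentially growing in absolute value.

A {\it place} $\mu$ of $\Q$ is either $\infty$, with the ordinary absolute
value, or a prime, with $|\mu|_\mu=1/\mu$. Let $\cS$ be a finite set of places
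containing $\infty$. A rational number $x$ is an {\it $\cS$-integer} if
$|x|_\mu\le1$ for all $\mu\notin\cS$. It is an {\it $\cS$-unit} if $|x|_\mu=1$
for all $\mu\notin\cS$, and then $\prod_{\mu\in\cS}|x|_\mu=1$ by the product
formula. The {\it height} of a nonzero rational vector $\x=(x_0,\dots,x_m)$ is
$H(\x)=\prod_\mu\max_i|x_i|_\mu$, where $\mu$ runs over all places.

The only deep result we need is the Subspace Theorem of Schmidt and
Schlickewei (see \cite{Schm}, and \cite[Section 2.2]{Bilu} for this
formulation).

\begin{lem}
\label{lem:ST}
Let $m\ge1$ and $\eta>0$. For each $\mu\in\cS$, let
$L_{0,\mu},\dots,L_{m,\mu}$ be linearly independent linear forms in
$X_0,\dots,X_m$, with real algebraic coefficients if $\mu=\infty$ and rational
coefficients otherwise. Then the nonzero vectors $\x$ of $\cS$-integers with
$$
\prod_{\mu\in\cS}\prod_{i=0}^m|L_{i,\mu}(\x)|_\mu\le H(\x)^{-\eta}
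$$
lie in a finite union of proper subspaces of $\Q^{m+1}$.
\end{lem}

\section{Proofs}

All the Diophantine work is done in the first lemma.

\begin{lem}
\label{lem:key}
Let $\alpha\ne0$ be a real algebraic number, and let
$u(n)=\sum_{i=1}^mc_i\beta_i^n$, where $m\ge1$, the $c_i$ are nonzero
rationals and $\beta_1>\dots>\beta_m\ge1$ are rational. Let $\eps>0$. Suppose
that for all $n$ in an infinite set $\cN$ there are integers $p=p(n)$ and
$q=q(n)\ge1$ with
$$
q=e^{o(n)}\qquad\text{and}\qquad |p-q\alpha u(n)|\le e^{-\eps n}.
$$
Then $\alpha$ is rational and all the $\beta_i$ are integers.
\end{lem}

\begin{proof}
Suppose that the conclusion fails. Choose a prime $\nu$ and an index $k$ for
which $B=|\beta_k|_\nu$ is as large as possible. Note that $B\ge2$ unless all
the $\beta_i$ are integers. We first pick integers $y=y(n)$ for which
$$
\Delta=|y-q\alpha u(n)|\cdot\frac{|qu(n)|_\nu}{B^n}
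$$
is exponentially small. Passing to an infinite subset, we may assume that
$u(n)\ne0$ on $\cN$, and that one of the following holds throughout $\cN$.

\begin{itemize}
\item[(i)] $p\ne q\alpha u(n)$. Take $y=p$. The choice of $k$ gives
$|qu(n)|_\nu\ll B^n$, so $\Delta\ll e^{-\eps n}$.

\item[(ii)] $p=q\alpha u(n)$. Take $y=p+nq$. Here $\alpha$ is rational, so
some $\beta_i$ is not an integer and $B\ge2$. Moreover
$|qu(n)|_\nu=|p/\alpha|_\nu\ll1$, so $\Delta\ll nq2^{-n}$.
\end{itemize}

Let $\cS$ be a finite set of places, containing $\infty$ and $\nu$, such that
the $\beta_i$ are $\cS$-units. Put $L=c_1X_1+\dots+c_mX_m$ and
$$
L_{0,\infty}=X_0-\alpha L,\qquad L_{k,\nu}=L,\qquad
L_{i,\mu}=X_i\quad\text{for all other }(i,\mu).
$$
These forms are independent at each place, since $c_k\ne0$. We evaluate them
at the vector of $\cS$-integers
$$
\x=(y,\,q\beta_1^n,\,\dots,\,q\beta_m^n),
$$
for which $L(\x)=qu(n)$. As $y$ and $q$ are integers and the $\beta_i$ are
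$\cS$-units, we have
$$
\prod_{\mu\in\cS}|L_{i,\mu}(\x)|_\mu\le
\begin{cases}
|y-q\alpha u(n)| & \text{if } i=0,\\
q\,|qu(n)|_\nu B^{-n} & \text{if } i=k,\\
q & \text{otherwise.}
\end{cases}
$$
The double product is thus at most $q^m\Delta$, which is exponentially small,
while $H(\x)\le\prod_{\mu\in\cS}\max_i|x_i|_\mu\le e^{O(n)}$. So the
inequality of Lemma~\ref{lem:ST} holds, with some fixed $\eta>0$, for all
large $n\in\cN$. Consequently, one nontrivial relation
$$
\lambda_0y+q(\lambda_1\beta_1^n+\dots+\lambda_m\beta_m^n)=0
$$
holds for infinitely many $n\in\cN$. Here $\lambda_0\ne0$, since a nontrivial
combination of the $\beta_i^n$ has finitely many zeros, and we may take
$\lambda_0=-1$. For these $n$ we get
$$
\frac yq-\alpha u(n)=\sum_{i=1}^m(\lambda_i-\alpha c_i)\beta_i^n.
$$
The right hand side is either constant or exponentially growing in absolute
value. But the left hand side is nonzero and tends to $0$ in case (i), and it
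equals $n$ in case (ii). This is a contradiction.
\end{proof}

The binomial expansion carries this over to square roots.

\begin{lem}
\label{lem:sqrt}
Let $f(n)\in\Q\cE_\Z$ satisfy Hypothesis (H), and let $q(n)=e^{o(n)}$ be
positive integers. Then, for every $\eps>0$, we have
$\|q(n)\sqrt{f(n)}\|>e^{-\eps n}$ for all large $n$.
\end{lem}

\begin{proof}
Suppose that the inequality fails at infinitely many integers $2n+j$, where
$j\in\{0,1\}$ is fixed, and put $F(n)=f(2n+j)$. We have $b_1\ge2$, since a
constant form violates (H) with $h=0$ and $\delta=0$. By \eqref{eq:f},
$$
\sqrt{F(n)}=\alpha b_1^n\sqrt{1+\sigma(n)},\qquad
\alpha=\sqrt{a_1b_1^j},\qquad
\sigma(n)=\sum_{i=2}^\ell\frac{a_i}{a_1}\Big(\frac{b_i}{b_1}\Big)^{2n+j}.
$$
Fix $K\ge1$ so large that $b_1^n\sigma(n)^K$ is exponentially small, and
insert $\sqrt{1+\sigma}=\sum_{t<K}\binom{1/2}{t}\sigma^t+O(|\sigma|^K)$.
Multiplying out, and moving the terms with roots less than $1$ into the error,
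we obtain
\begin{equation}
\label{eq:approx}
\sqrt{F(n)}=\alpha u(n)+O(\theta^n),\qquad 0<\theta<1,
\end{equation}
where $u(n)=b_1^n+\cdots$ has the shape required in Lemma~\ref{lem:key}.

It follows that $\|q(2n+j)\alpha u(n)\|$ is exponentially small along an
infinite set of $n$. By Lemma~\ref{lem:key}, $h(n)=\alpha u(n)$ belongs to
$\Q\cE_\Z$. Hence so does $g(n)=F(n)-h(n)^2$, and \eqref{eq:approx} gives
$|g(n)|\ll(\theta b_1)^n$. Since $F(n)\asymp b_1^{2n}$, this says that
$|g(n)|\ll F(n)^\delta$ for some $\delta<1/2$, contrary to (H).
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:Main}.}
Let $d$ be a common denominator of the coefficients of $f(n)$. If
$\sqrt{f(n)}$ is rational, then $d\sqrt{f(n)}$ is an integer, because its
square is. By Lemma~\ref{lem:sqrt} with $q(n)=d$, this happens for only
finitely many $n$.

For large $n$, let $q_i(n)$ be the denominator of the $i$th convergent of
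$\sqrt{f(n)}$. We claim that $q_i(n)=e^{o(n)}$ for each fixed $i$. This is
clear for $q_0(n)=1$. If it holds for $i$, then \eqref{eq:conv} and
Lemma~\ref{lem:sqrt} give, for every $\eps>0$ and all large $n$,
$$
q_{i+1}(n)<\|q_i(n)\sqrt{f(n)}\|^{-1}<e^{\eps n},
$$
so it holds for $i+1$.

Now fix $R$. Since $b_1\ge2$, the claim and \eqref{eq:period} show that
$$
q_R(n)<\sqrt{f(n)}<q_{r(n)}(n)
$$
for all large $n$. Thus $r(n)>R$ for all large $n$. \qed

\section{Comments and Remarks}

The correction made in Hypothesis (H) is necessary. Take
$f(n)=16^n+2\cdot2^n$, a member of a family mentioned in
\cite[Section 5]{BL}. Then
$$
\sqrt{f(n)}=[4^n;\overline{2^n,\,2\cdot4^n}\,],
$$
so $r(n)=2$ for all $n\ge1$. Suppose that $f(2n+j)=h(n)^2+g(n)$ in
$\Q\cE_\Z$, and put $h_0(n)=4^{2n+j}$. If $h=\pm h_0$, then
$g(n)=2^{2n+j+1}$. Otherwise $h_0-h$ and $h_0+h$ are nonzero forms, so both
are $\gg1$ in absolute value and one of them is $\gg16^n$, which gives
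$|g(n)|\gg16^n$. In either case $|g(n)|\gg4^n\asymp f(n)^{1/2}$. Thus $f(n)$
satisfies the hypothesis written with $|f(n)|^\delta$, although its period is
bounded.

The irrationality assertion, on the other hand, holds with either wording.
Indeed, suppose that $\sqrt{f(2n+j)}$ is rational for infinitely many $n$.
Lemma~\ref{lem:key} with $q=d$ and \eqref{eq:approx} give $h(n)\in\Q\cE_\Z$
with $\sqrt{f(2n+j)}-h(n)\to0$. For the $n$ in question this difference has
bounded denominator, so it eventually vanishes. The form $f(2n+j)-h(n)^2$ then
has infinitely many zeros and is identically zero, which both wordings
exclude.

For $f(n)=2^{2n+1}+1$ we have $\sqrt{f(n)}=2^n\sqrt2+O(2^{-n})$. Only case (i)
of Lemma~\ref{lem:key} occurs, with $m=1$, so the Subspace Theorem is needed
only in two variables, where it is Ridout's theorem.

Finally, like the earlier proofs, ours is ineffective. It gives no way of
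computing the largest $n$ for which $r(n)$ is below a given bound.

\end{document}
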